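\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\gs}{\mathrm{gs}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Existence of a Ground State for the Infrared-Critical
Spin-Boson Model from an Inequality for Finite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
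\maketitle

\begin{abstract}
The spin-boson model with an off-diagonal coupling of size $|k|^{-1/2}$
at small photon momenta $k$ is considered. Its minimal energy is known
to be an eigenvalue if the coupling is weak. The existing proofs use the
renormalization group, multiscale analysis, or correlation bounds for a
continuum Ising model. Here an elementary proof is given. The
Rayleigh-Ritz method replaces the Hamiltonian by finite matrices whose
ground states have nonnegative components. For these matrices a
commutator inequality bounds the photon number, uniformly in the
approximation, and a weak limit yields the ground state. The argument
applies to every square-integrable coupling function $v$ with
$\int |v(k)|^2 |k|^{-1} dk < 8/17$.
\end{abstract}

\section{Introduction}

An atom coupled to the quantized radiation field is expected to possess
a state of lowest energy. Because photons are massless, this does not
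follow from ordinary perturbation theory. No gap separates the lowest
energy from the rest of the spectrum, and approximate ground states may
accumulate an unbounded number of soft photons. One speaks of
\textit{binding} if the infimum of the spectrum is nevertheless an
eigenvalue. The \textit{spin-boson model}, in which the atom has two
levels, is the simplest setting for this question.

For coupling functions that are less singular at $k=0$ than the physical
$|k|^{-1/2}$, binding was proved in the 1990s \cite{AH97,BFS98}. At the
physical singularity the answer depends on the model. There are general
non-existence results \cite{AHH99}, whereas atoms with minimally coupled
electrons do bind \cite{BFS99}. In the latter case the field couples to
the velocity, which is the commutator of the Hamiltonian with the
position, and this removes the infrared divergence.

Hasler and Herbst \cite{HH11} proved binding for the weakly coupled
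spin-boson model with the physical singularity, by operator-theoretic
renormalization. Bach, Ballesteros, K\"onenberg, and Menrath
\cite{BBKM17} found a second proof, which combines Pizzo's multiscale
method with a parity symmetry. A third, non-perturbative proof is due to
Hasler, Hinrichs, and Siebert and is streamlined in \cite{Hi22}. It
starts from the ground states for massive photons and reduces binding,
by a compactness argument in Fock space, to a bound on the
susceptibility of the atom \cite{HHS21}. A Feynman-Kac-Nelson formula
\cite{HHS22b} turns this quantity into the susceptibility of a
long-range continuum Ising model, as in the earlier work of Spohn
\cite{Sp89}, and the latter is estimated by a lattice approximation
\cite{HHS22a}. Further criteria for binding, based on path integrals,
are given in \cite{BHKP25,HP25}. It is also shown in \cite{BHKP25} that
binding can fail at strong coupling, so a smallness condition is needed.

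In this paper we prove binding by linear algebra and a single weak
limit. Our approach is closest to \cite{HHS21}, from which we take the
idea of estimating the photon number by the susceptibility. The new step
is a direct bound on the susceptibility. The field couples to the Pauli
matrix $\sigma_1$. Instead of writing $\sigma_1$ as a commutator, in the
manner of \cite{BFS99}, we \textit{dominate} it by one: if $K$ is a
finite matrix approximating the Hamiltonian and $\psi$ is its ground
state, then
\begin{equation}\label{intro}
0 \ \preceq \ c \, \sigma_1 \psi \ \preceq \ [K,Y] \, \psi ,
\end{equation}
with an explicit antisymmetric matrix $Y$ and a constant $c>0$ that does
not depend on the approximation. Here $\preceq$ compares components in
the occupation number basis.

The other ingredients are classical. Positivity in the momentum
representation of Fock space goes back to Fr\"ohlich \cite{Fr73} and was
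developed into a calculus of operator inequalities by Miyao \cite{Mi12}.
Discretizing momentum space, and using the pull-through formula to show
that a weak limit of approximate ground states is not zero, are familiar
from \cite{AH97,BFS98}. Our susceptibility bound has the form of the
mean-field bounds for Ising ferromagnets \cite{Gr67}. No theorem from
these papers is used below.

\subsection{The Model}\label{model}

We adopt the setting of \cite{BBKM17}. Let $\cF$ be the bosonic Fock
space over $L^2(\RR^3)$, with vacuum $\Omega$ and with creation and
annihilation operators $a^*(h) = \int h(k) a^*(k) \, dk$ and
$a(h) = \int \overline{h(k)} a(k) \, dk$. With $\omega(k) := |k|$, the
field energy and the photon number are
\begin{equation}
H_\ph := \int \omega(k) \, a^*(k) a(k) \, dk , \qquad
\cN_\ph := \int a^*(k) a(k) \, dk .
\end{equation}
The Hamiltonian acts on $\cH := \CC^2 \otimes \cF$ and, with trivial
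tensor factors omitted, reads
\begin{equation}\label{H}
H := H_\at + H_\ph + \sigma_1 \Phi(v) , \qquad
H_\at := \begin{pmatrix} 2 & 0 \\ 0 & 0 \end{pmatrix} , \quad
\sigma_1 := \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} ,
\end{equation}
where $\Phi(v) := a^*(v) + a(v)$. We allow any coupling function
$v \in L^2(\RR^3)$ for which
\begin{equation}\label{alpha}
\alpha := \int \frac{|v(k)|^2}{\omega(k)} \, dk
\end{equation}
is finite. The model of \cite{BBKM17} is the special case
\begin{equation}\label{critical}
v(k) = g \, \frac{\one_{\{|k| < \kappa\}} \, f(k)}{4\pi\sqrt{\omega(k)}} ,
\end{equation}
with $g>0$, $0<\kappa<1$, and a real measurable function $f$ obeying
$|f| \le 1$. In this case $\alpha \le g^2 \kappa / (4\pi)$.

We use two textbook facts, see \cite[Chap.~5]{Ar18} and
\cite[Sec.~VIII.10]{RS}. First, the vectors
\begin{equation}\label{core}
u \otimes a^*(h_1) \cdots a^*(h_r) \Omega , \qquad
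u \in \CC^2 , \quad r \in \NN_0 , \quad
h_i , \, \omega h_i \in L^2(\RR^3) ,
\end{equation}
span a core for $H_\ph$. Second,
\begin{equation}\label{relative}
\| \Phi(v) \phi \| \le 2 \sqrt{\alpha} \, \| H_\ph^{1/2} \phi \|
+ \| v \| \, \| \phi \| , \qquad \phi \in \cD(H_\ph^{1/2}) .
\end{equation}
By the Kato-Rellich theorem, $H$ is therefore self-adjoint on
$\cD(H_\ph)$ and bounded below, and the vectors \eqref{core} span a core
for $H$. Eq.~\eqref{relative} also shows that
$\phi \mapsto \la \phi | H \phi \ra$ is continuous in the norm
$\| \phi \|_+ := \| (H_\ph + 1)^{1/2} \phi \|$.

\subsection{Main Theorem and Outline of its Proof}

\begin{theorem}\label{main}
Suppose that $\alpha < \frac{8}{17}$. Then $E_\gs := \inf \sigma(H)$ is
an eigenvalue of $H$. In particular, this holds for the coupling
function \eqref{critical} whenever $g^2 \kappa < 32\pi/17$, and hence
for all $0 < g \le 2$.
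\end{theorem}

This contains the main theorem of \cite[Theorem~1.1]{BBKM17}, which is
proved there for $g < 1/512$. For comparison, the sufficient condition
stated in \cite{Hi22,BHKP25} for the Ising model approach is
$\alpha < \frac15$.

The proof has two steps. In Section~\ref{matrices} we consider finitely
many field modes, each with finitely many levels. We derive
Eq.~\eqref{intro} and conclude from it that the expected photon number
in the ground state is at most
\begin{equation}\label{outline}
\frac{\beta}{8 - 16\beta} ,
\end{equation}
where $\beta$ is the discrete analogue of $\alpha$, see
Proposition~\ref{number}. In Section~\ref{limit} we obtain such matrices,
with $\beta \le \alpha$, by restricting the quadratic form of $H$ to
finite-dimensional subspaces. Their ground states form a minimizing
sequence for $H$. If $\alpha < \frac{8}{17}$, then \eqref{outline} is
uniformly less than one. A fixed portion of the norm thus stays in the
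two-dimensional space of states without photons, and every weak limit
point is a ground state.

\subsection{Prospective Generalizations}

The proof applies without change in any dimension and to any measurable,
locally bounded dispersion relation that is positive almost everywhere.
The estimates of Section~\ref{matrices} require only $\beta < \frac12$.
We do not pursue the range $\frac{8}{17} \le \alpha < \frac12$, for which
the last step would have to be refined.

For atoms with more levels, the method would need a coupling matrix with
a suitable sign structure. It also does not give the additional
information that comes with the perturbative constructions, namely
analyticity in $g$ \cite{HH11} and a rate of convergence for the ground
state projections with infrared cutoff \cite{BBKM17}.

\section{The Photon Number Bound for Finite Matrices}\label{matrices}

All spaces in this section are real and finite-dimensional. We introduce
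the matrices in Section~\ref{notation}. Section~\ref{key} contains the
commutator inequality, Lemma~\ref{commutator}, and its consequences for
the susceptibility and the photon number.

\subsection{Notation and Standard Results}\label{notation}

For $M \in \NN$, let $|0\ra, \dots, |M\ra$ be the standard basis of
$\RR^{M+1}$. Define the truncated annihilation operator by $b|0\ra := 0$
and $b |\ell\ra := \sqrt{\ell} \, |\ell - 1\ra$, for
$1 \le \ell \le M$. Then
\begin{equation}\label{ccr}
b^* b \, |\ell\ra = \ell \, |\ell\ra , \qquad
[b^* b, b] = -b , \qquad
[b, b^*] = \one - (M+1) \, |M\ra\la M| .
\end{equation}
The atom is the case $M=1$. Indeed, if $|0\ra$ denotes its lower and
$|1\ra$ its upper level, then $H_\at = 2 b^* b$ and $\sigma_1 = b^* + b$.

Fix $m, M \in \NN$ and consider
$\RR^2 \otimes (\RR^{M+1})^{\otimes m}$, with factors labelled
$j = 0, 1, \dots, m$. Let $b_j$ be the truncated annihilation operator
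of the factor $j$, and set
\begin{equation}
x_j := b_j^* + b_j , \qquad y_j := b_j^* - b_j , \qquad
c_j := [b_j, b_j^*] .
\end{equation}
Given $\omega_0 := 2$ and numbers $\omega_j > 0$ and $v_j \ge 0$, for
$1 \le j \le m$, we define
\begin{equation}\label{K}
K := \sum_{j=0}^m \omega_j \, b_j^* b_j - \sum_{j=1}^m v_j \, x_0 x_j ,
\qquad
\beta := \sum_{j=1}^m \frac{v_j^2}{\omega_j} ,
\end{equation}
and the positive semidefinite matrix $L := K - \min \sigma(K)$.

We write $\xi \preceq \eta$, or $\eta \succeq \xi$, if all components of
$\eta - \xi$ in the product basis are nonnegative. Such an inequality is
preserved if we apply a matrix with nonnegative entries, or take the
scalar product with a vector $\succeq 0$. Moreover,
$0 \preceq \xi \preceq \eta$ implies $\|\xi\| \le \|\eta\|$. The entries
of $b_j$ and $x_j$ are nonnegative. By Eq.~\eqref{ccr}, $c_j$ is
diagonal with entries at most one, so that
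\begin{equation}\label{c}
c_j \, \xi \preceq \xi , \qquad \text{for all } \xi \succeq 0 .
\end{equation}

\begin{lemma}\label{positivity}
There is a normalized vector $\psi \succeq 0$ with $L\psi = 0$. For
every $s>0$, the entries of $(L+s)^{-1}$ are nonnegative.
\end{lemma}

\begin{proof}
The off-diagonal entries of $L$ are nonpositive. Hence
$\la \psi | L \psi \ra$ does not increase if the components of $\psi$ are
replaced by their absolute values. Doing so for a normalized vector in
$\ker L$ proves the first claim. The matrix $A := \|L\| - L$ has
nonnegative entries and $\|A\| \le \|L\|$. The second claim thus follows
from $(L+s)^{-1} = \sum_{r=0}^\infty (\|L\| + s)^{-r-1} A^r$.
\end{proof}

We fix such a vector $\psi$ for the rest of this section.

\subsection{Key Estimates}\label{key}

\begin{lemma}\label{commutator}
Let $Y := y_0 + \sum_{j=1}^m \frac{2 v_j}{\omega_j} \, y_j$. Then
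\begin{align}
(L + \omega_j) \, b_j \psi \ &\preceq \ v_j \, x_0 \psi ,
\qquad 1 \le j \le m , \label{pull} \\
L \, Y \psi \ &\succeq \ (2 - 4\beta) \, x_0 \psi . \label{dominate}
\end{align}
\end{lemma}

\begin{proof}
Set $F_0 := \sum_{i=1}^m v_i x_i$ and $F_j := v_j x_0$, for $j \ge 1$.
For every $j \ge 0$, the terms of $K$ that act on the factor $j$ are
$\omega_j b_j^* b_j - x_j F_j$, and $F_j$ does not act on this factor.
Eq.~\eqref{ccr} therefore gives
\begin{equation}\label{motion}
[K, b_j] = -\omega_j b_j + c_j F_j , \qquad
[K, b_j^*] = \omega_j b_j^* - c_j F_j .
\end{equation}
We apply these identities to $\psi$. Note that $[K,B]\psi = LB\psi$, for
every matrix $B$. Furthermore, $F_j \psi \succeq 0$ and hence
$c_j F_j \psi \preceq F_j \psi$, by Eq.~\eqref{c}. The first identity in
\eqref{motion} now yields \eqref{pull}, and subtracting it from the
second yields
\begin{equation}
L \, y_j \psi = \omega_j x_j \psi - 2 c_j F_j \psi
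\ \succeq \ \omega_j x_j \psi - 2 F_j \psi , \qquad 0 \le j \le m .
\end{equation}
The coefficients in $Y$ are nonnegative, so we may sum these
inequalities to obtain
\begin{equation}\label{cancel}
L \, Y \psi \ \succeq \ 2 x_0 \psi - 2 \sum_{j=1}^m v_j x_j \psi
+ \sum_{j=1}^m \frac{2 v_j}{\omega_j}
\big( \omega_j x_j \psi - 2 v_j x_0 \psi \big) .
\end{equation}
The terms $x_j \psi$ with $j \ge 1$ cancel, and what remains is
$(2 - 4\beta) \, x_0 \psi$.
\end{proof}

\begin{proposition}[Susceptibility]\label{susceptibility}
Suppose that $\beta < \frac12$. Then $x_0 \psi$ is orthogonal to
$\ker L$, and
\begin{equation}\label{chi}
\la x_0 \psi | L^{-1} x_0 \psi \ra \le \frac{1}{2 - 4\beta} ,
\end{equation}
where $L^{-1}$ is the inverse of $L$ on $(\ker L)^\perp$.
\end{proposition}

\begin{proof}
Let $s>0$. By Lemma~\ref{positivity}, $(L+s)^{-1} x_0 \psi \succeq 0$.
The scalar product of this vector with \eqref{dominate} is
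\begin{equation}\label{tested}
(2 - 4\beta) \, \la x_0 \psi | (L+s)^{-1} x_0 \psi \ra
\le \la L (L+s)^{-1} x_0 \psi | Y \psi \ra .
\end{equation}
Let $P$ be the orthogonal projection onto $\ker L$. The left side of
\eqref{tested} is at least $(2 - 4\beta) \, s^{-1} \| P x_0 \psi \|^2$,
and the right side is at most $\| Y \psi \|$. Since $s>0$ is arbitrary,
$P x_0 \psi = 0$. We can thus let $s \to 0$ in \eqref{tested} and find
\begin{equation}
(2 - 4\beta) \, \la x_0 \psi | L^{-1} x_0 \psi \ra
\le \la x_0 \psi | Y \psi \ra .
\end{equation}
Now $x_0$ is symmetric, $Y$ is antisymmetric, and $x_0$ commutes with
$y_1, \dots, y_m$. Consequently,
\begin{equation}\label{dropout}
\la x_0 \psi | Y \psi \ra
= \tfrac12 \la \psi | [x_0, Y] \psi \ra
= \tfrac12 \la \psi | [x_0, y_0] \psi \ra
= \la \psi | c_0 \psi \ra \le 1 ,
\end{equation}
which proves \eqref{chi}.
\end{proof}

\begin{remark}
The coefficients $v_j / \omega_j$ in $Y$ discretize $|v|/\omega$, which
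in general is not square-integrable for the coupling function
\eqref{critical}. This is the infrared divergence. It does no harm here,
because these coefficients drop out of Eq.~\eqref{dropout} exactly.
\end{remark}

\begin{proposition}[Photon Number]\label{number}
Suppose that $\beta < \frac12$. Then
\begin{equation}
\sum_{j=1}^m \| b_j \psi \|^2 \le \frac{\beta}{8 - 16\beta} .
\end{equation}
\end{proposition}

\begin{proof}
Eq.~\eqref{pull} and Lemma~\ref{positivity} imply
$0 \preceq b_j \psi \preceq v_j (L + \omega_j)^{-1} x_0 \psi$. Using
$x_0 \psi \perp \ker L$ and
$(\lambda + \omega_j)^2 \ge 4 \omega_j \lambda$, for every eigenvalue
$\lambda > 0$ of $L$, we obtain
\begin{equation}
\| b_j \psi \|^2
\le v_j^2 \, \la x_0 \psi | (L + \omega_j)^{-2} x_0 \psi \ra
\le \frac{v_j^2}{4 \omega_j} \, \la x_0 \psi | L^{-1} x_0 \psi \ra .
\end{equation}
It remains to sum over $j$ and to insert \eqref{chi}.
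\end{proof}

\section{The Limit of the Rayleigh-Ritz Approximations}\label{limit}

We return to the operator $H$. Section~\ref{spaces} introduces
finite-dimensional subspaces of $\cH$. In Section~\ref{energies} we
identify the quadratic form of $H$ on these subspaces with a matrix of
the type \eqref{K} and show that its minimum tends to $E_\gs$. The
ground state is constructed in Section~\ref{result}.

\subsection{Notation}\label{spaces}

Write $v = -\theta \, |v|$, where $\theta$ is measurable and
$|\theta| = 1$ everywhere. For $n \in \NN$, partition $[-n,n)^3$ into
half-open cubes $C_1, \dots, C_m$ of side length $2^{-n}$. Suppressing
the dependence on $n$, we set
\begin{equation}\label{modes}
e_j := \frac{\theta \, \one_{C_j}}{|C_j|^{1/2}} , \qquad
\omega_j := \frac{1}{|C_j|} \int_{C_j} \omega \, dk , \qquad
v_j := \frac{1}{|C_j|^{1/2}} \int_{C_j} |v| \, dk .
\end{equation}
The functions $e_j$ are orthonormal, $\omega_j > 0$, $v_j \ge 0$, and
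$\la v | e_j \ra = -v_j$. Let $\cV_n \subset \cD(H)$ be the span of the
orthonormal vectors
\begin{equation}\label{basis}
|\ell_0\ra \otimes
\prod_{j=1}^m \frac{a^*(e_j)^{\ell_j}}{\sqrt{\ell_j!}} \, \Omega ,
\qquad \ell_0 \in \{0,1\} , \quad
\ell_1, \dots, \ell_m \in \{0, \dots, n\} .
\end{equation}
This basis identifies $\cV_n$ with the complexification of
$\RR^2 \otimes (\RR^{n+1})^{\otimes m}$. We denote by $K_n$ and
$\beta_n$ the quantities \eqref{K} for $M=n$ and the data \eqref{modes}.
Finally, $E_n$ is the lowest eigenvalue of $K_n$, and $\psi_n \in \cV_n$
is a normalized eigenvector as in Lemma~\ref{positivity}.

\subsection{The Sequence of Variational Energies}\label{energies}

\begin{lemma}\label{restriction}
For every $n \in \NN$, we have $\beta_n \le \alpha$ and, for all
$\phi \in \cV_n$,
\begin{equation}\label{forms}
\la \phi | H \phi \ra = \la \phi | K_n \phi \ra , \qquad
\la \phi | \cN_\ph \phi \ra = \sum_{j=1}^m \| b_j \phi \|^2 .
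\end{equation}
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality gives
$v_j^2 \le \omega_j \int_{C_j} |v|^2 \omega^{-1} dk$, and hence
$\beta_n \le \alpha$. On $\cV_n$ we have $H_\at = 2 b_0^* b_0$ and
$\sigma_1 = x_0$, and the canonical commutation relations show that
$a(k) \phi = \sum_{j=1}^m e_j(k) \, b_j \phi$. Since the cubes are
disjoint,
\begin{equation}
\la \phi | H_\ph \phi \ra = \int \omega(k) \, \| a(k) \phi \|^2 \, dk
= \sum_{j=1}^m \omega_j \| b_j \phi \|^2 .
\end{equation}
The same computation with $1$ in place of $\omega$ gives the formula for
$\cN_\ph$. Moreover, $a(v) \phi = -\sum_{j=1}^m v_j b_j \phi$, so that
\begin{equation}
\la \phi | \sigma_1 \Phi(v) \phi \ra
= 2 \, \mathrm{Re} \, \la x_0 \phi | a(v) \phi \ra
= - \sum_{j=1}^m v_j \, \la \phi | x_0 x_j \phi \ra .
\end{equation}
Adding the three contributions to $H$ proves \eqref{forms}.
\end{proof}

\begin{lemma}\label{ritz}
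We have $\lim_{n \to \infty} E_n = E_\gs$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{forms}, $E_n$ is the minimum of $\la \phi | H \phi \ra$
over normalized $\phi \in \cV_n$. In particular, $E_n \ge E_\gs$.

Let $\mathfrak{s}$ be the span of the functions $\theta \, \one_C$,
where $C$ runs through all half-open dyadic cubes. This space is dense
in $L^2(\RR^3, (1+\omega) \, dk)$. Since
$1 + \sum_i \omega(k_i) \le \prod_i (1 + \omega(k_i))$, the vector
\eqref{core} depends continuously, in the norm $\| \cdot \|_+$, on
$h_1, \dots, h_r \in L^2(\RR^3, (1+\omega) \, dk)$. Let
$\varepsilon > 0$. By the core and continuity properties in
Section~\ref{model}, there is thus a normalized finite linear
combination $\phi$ of vectors \eqref{core}, with all
$h_i \in \mathfrak{s}$, such that
$\la \phi | H \phi \ra \le E_\gs + \varepsilon$. For all sufficiently
large $n$ we have $\phi \in \cV_n$, and therefore
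$E_n \le E_\gs + \varepsilon$.
\end{proof}

\subsection{Main Result: Existence of a Ground State of $H$}\label{result}

Let $Q := \one \otimes |\Omega\ra\la\Omega|$ be the rank-two projection
onto the states without photons. Theorem~\ref{main} follows from the
next statement and the bound $\alpha \le g^2 \kappa / (4\pi)$ noted
after Eq.~\eqref{critical}.

\begin{theorem}
Suppose that $\alpha < \frac{8}{17}$. Then there is a vector
$\psi_\gs \in \cD(H)$ with $\| \psi_\gs \| \le 1$ such that
\begin{equation}\label{final}
H \psi_\gs = E_\gs \psi_\gs , \qquad
\| Q \psi_\gs \|^2 \ge \frac{8 - 17\alpha}{8 - 16\alpha} > 0 .
\end{equation}
\end{theorem}

\begin{proof}
The unit vectors $\psi_n$ have a weakly convergent subsequence, whose
limit we call $\psi_\gs$. Since $Q \ge \one - \cN_\ph$ as quadratic
forms, Lemma~\ref{restriction} and Proposition~\ref{number} give
\begin{equation}
\| Q \psi_n \|^2 \ge 1 - \frac{\beta_n}{8 - 16\beta_n}
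\ge 1 - \frac{\alpha}{8 - 16\alpha}
= \frac{8 - 17\alpha}{8 - 16\alpha} .
\end{equation}
As $Q$ has finite rank, $Q \psi_n \to Q \psi_\gs$ in norm along the
subsequence. This proves the inequality in \eqref{final}.

Next, let $\phi \in \cD(H)$. The Cauchy-Schwarz inequality for the
nonnegative form of $H - E_\gs$ yields
\begin{equation}
\big| \la (H - E_\gs) \phi | \psi_n \ra \big|^2
\le \la \phi | (H - E_\gs) \phi \ra \, (E_n - E_\gs) ,
\end{equation}
and the right side tends to zero by Lemma~\ref{ritz}. Hence
$\la (H - E_\gs) \phi | \psi_\gs \ra = 0$, for all $\phi \in \cD(H)$.
Because $H$ is self-adjoint, $\psi_\gs \in \cD(H)$ and
$H \psi_\gs = E_\gs \psi_\gs$.
\end{proof}

\end{document}
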